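\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\numberwithin{equation}{section}
\renewcommand\theenumi{\roman{enumi}}

\newcommand\R{\mathbb R}
\newcommand\K{\mathbb K}
\newcommand\cH{\mathcal H}
\newcommand\cV{\mathcal V}
\newcommand\cE{\mathcal E}
\newcommand\cU{\mathcal U}
\newcommand\cS{\mathcal S}
\newcommand\fg{\mathfrak g}
\newcommand\fk{\mathfrak k}
\newcommand\fb{\mathfrak b}
\newcommand\ft{\mathfrak t}
\newcommand\so{\mathfrak{so}}
\newcommand\cyc{\mathop{\mathfrak S}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator\Iso{Iso}
\DeclareMathOperator\Aff{Aff}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\SU{SU}
\DeclareMathOperator\Un{U}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\Spin{Spin}
\DeclareMathOperator\Hom{Hom}
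\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\Id{Id}

\begin{document}

\title[Uniqueness of parallel skew torsion]{The uniqueness of parallel skew torsion and the isometry group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a locally irreducible Riemannian manifold of dimension at least four carries at most one metric connection with non-zero parallel skew torsion, apart from explicit exceptions. Neither homogeneity nor completeness is assumed. In the complete, simply connected case the exceptions are exactly the compact simple Lie groups and their duals, the odd-dimensional spheres, $S^6$, the $3$-Sasakian manifolds and the Sasaki--Einstein $7$-manifolds, and we list all such connections on each of them. On every other manifold the full isometry group is the affine group of the connection. This extends the theorem of Olmos and Reggiani on the canonical connection of a naturally reductive space, by removing the hypothesis that the curvature is parallel.
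\end{abstract}

\maketitle

\section{Introduction}

The canonical connection of a naturally reductive space is metric, its torsion is totally skew, and both its torsion and its curvature are parallel. Olmos and Reggiani \cite{OR1} proved that on a compact, locally irreducible space it is determined by the metric, except on spheres, real projective spaces and simple Lie groups. They deduced a description of the isometry group. In \cite{OR2} they removed compactness, and the duals of the simple Lie groups appeared as further exceptions.

Connections whose skew torsion is parallel, but whose curvature is not, are much more abundant. They exist on all Sasakian, nearly K\"ahler, nearly parallel $G_2$ and $3$-$(\alpha,\delta)$-Sasakian manifolds \cite{FI,AD}, and on many other bundles over K\"ahler and quaternionic K\"ahler manifolds \cite{CMS}. The purpose of this article is to decide when the metric determines the connection in this whole class.

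Let $(M^n,g)$ be a connected Riemannian manifold with Levi-Civita connection $\nabla$. We regard a $3$-form $\tau$ as a $(1,2)$-tensor by $\la\tau_AB,C\ra=\tau(A,B,C)$. We call $\tau$ a \emph{parallel torsion} if it is parallel for the metric connection $\nabla+\tau$, whose torsion is $2\tau$. It is \emph{Ambrose--Singer} if the curvature of $\nabla+\tau$ is parallel too. It is \emph{conical} if $n\ge5$ and, after multiplying $g$ by a constant, $\nabla+\tau$ is locally one of the following:
\begin{itemize}
\item[(S)] the characteristic connection of a Sasakian structure, $\tau=\xi\wedge\nabla\xi$;
\item[(3S)] the canonical connection of a $3$-Sasakian structure, $\tau=\sum_{i=1}^3\xi_i\wedge\nabla\xi_i$;
\item[(NK)] the canonical connection of a strict nearly K\"ahler structure with $n=6$ and $\Ric=5g$;
\item[(G)] the canonical connection of a nearly parallel $G_2$-structure with $n=7$ and $\Ric=6g$.
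\end{itemize}
We say that $M$ is locally irreducible if its restricted holonomy group is irreducible. A space \emph{of group type} is a compact simple Lie group with a bi-invariant metric, or its symmetric dual.

\begin{teo}\label{main}
Let $M^n$, $n\ge4$, be a locally irreducible Riemannian manifold with two different non-zero parallel torsions $\tau$ and $\tau'$. Then one of the following holds.
\begin{enumerate}
\item $M$ is locally of group type, and $\tau,\tau'$ are constant multiples of the Cartan $3$-form.
\item Both $\tau$ and $\tau'$ are conical, for the same multiple of the metric.
\end{enumerate}
If both are Ambrose--Singer, then in case (ii) $M$ has constant positive curvature.
\end{teo}

The last sentence is, in local form, the theorem of \cite{OR1,OR2}. The restriction on $n$ is necessary, since on an oriented $3$-manifold all constant multiples of the volume form are parallel torsions. For complete manifolds we obtain an exact classification.

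\begin{teo}\label{complete}
Let $M^n$, $n\ge4$, be complete, simply connected and irreducible. Then $M$ has more than one non-zero parallel torsion if and only if it is homothetic to one of the spaces below. In each case all the non-zero parallel torsions are listed.
\begin{enumerate}
\item A space of group type: the non-zero multiples of the Cartan $3$-form.
\item $S^6$ or an odd-dimensional sphere: the conical torsions induced by constant complex, quaternionic, $G_2$ and $\Spin(7)$ structures on $\R^{n+1}$.
\item A $3$-Sasakian manifold other than a sphere: an $\R P^2$ of torsions of type (S), one of type (3S) and, if $n=7$, an $\R P^2$ of type (G).
\item A Sasaki--Einstein $7$-manifold which is not $3$-Sasakian: one torsion of type (S) and an $\R P^1$ of type (G).
\end{enumerate}
\end{teo}

\begin{cor}\label{iso}
Let $M^n$, $n\ge4$, be locally irreducible, with a parallel torsion $\tau\neq0$. Assume that $\tau$ is not conical and that $M$ is not locally of group type, or else that $M$ is complete and its universal cover is not in the list of Theorem \ref{complete}. Then $\Iso(M)=\Aff(M,\nabla+\tau)$.
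\end{cor}

The result is stronger than the earlier ones even for homogeneous spaces, since the competing connection need not be invariant under any group.

\begin{cor}\label{natred}
Let $M^n$, $n\ge4$, be a simply connected, irreducible, naturally reductive space which is not in the list of Theorem \ref{complete}. Then the Levi-Civita connection and the canonical connection are its only metric connections with parallel skew torsion.
\end{cor}

Besides \cite{OR1,OR2}, the closest earlier result that we know is due to Draper, Ortega and Palomo \cite{DOP}. They found the \emph{invariant} parallel torsions of the \emph{homogeneous} $3$-Sasakian manifolds, and their list agrees with (iii). Uniqueness within one fixed kind of structure, and the corresponding statements on isometries, are known for the conical geometries. See \cite{BMS} and the work of Tanno discussed there for (S), \cite{V} for (NK), and \cite{FKMS} for (G). Parallel torsions which are closed are classified in \cite{AFF,MS2}.

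The argument of \cite{OR1} rests on the fact that the difference of two canonical connections takes values in the isotropy algebra. This allows one to apply the skew-torsion holonomy theorem of \cite{OR1} and Nagy \cite{N}. Without parallel curvature there is no such algebra, and the main new step is the following.

\begin{teo}\label{rigid}
Let $M^n$, $n\ge4$, be locally irreducible. A parallel torsion $\tau\ne0$ which is neither Ambrose--Singer nor conical is the only non-zero parallel torsion of $M$.
\end{teo}

We start from a splitting $TM=\cH\oplus\cV$ of the kind introduced by Cleyton, Moroianu and Semmelmann \cite{CMS} and by Moroianu and Schwahn \cite{MS1}. The mixed part of the Riemannian curvature is explicit and involves a tensor $L$, which vanishes only for the types (S) and (3S) (Section 3). A second torsion is a Killing $3$-form. When $L\neq0$, the linear equations that it satisfies force it to be a multiple of $\tau$ in certain directions (Section 4). Its non-linear equation then gives equality (Section 5). Ambrose--Singer torsions are treated in Section 6, and the global results in Section 7. In contrast with \cite{OR1}, we do use classifications, notably those of Riemannian holonomy groups and of transitive actions on spheres.

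\section{Preliminaries and basic facts}

In Sections 2 to 6 we pass to the universal cover. So $M^n$ is simply connected with irreducible holonomy, and $n\ge4$. We fix a parallel torsion $\tau\neq0$ and put $D=\nabla+\tau$. Unless stated otherwise, ``parallel'' refers to $D$.

We identify $2$-forms with skew endomorphisms, so that $(A\wedge B)C=\la A,C\ra B-\la B,C\ra A$. A dot denotes the action of a skew endomorphism $P$ on tensors. For a $3$-form $\sigma$ one has $(P\cdot\sigma)_A=[P,\sigma_A]-\sigma_{PA}$. A complex structure acts invertibly on $3$-forms, since its eigenvalues there are odd multiples of $\sqrt{-1}$. The symbol $\cyc$ denotes a cyclic sum over three arguments.

Let $\fg=\{P:P\cdot\tau=0\}$. Let $R_{AB}=[\nabla_A,\nabla_B]-\nabla_{[A,B]}$, and let $R^D$ be the curvature of $D$. Then (see \cite[\S2]{CMS})
\begin{gather}
R_{AB}=R^D_{AB}+[\tau_A,\tau_B]-2\tau_{\tau_AB},\label{curv}\\
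\cyc R^D_{AB}C=-4(\tau_A\cdot\tau)_BC.\label{bianchi}
\end{gather}
The tensor $R^D$ is pair symmetric and has values in $\fg$, and $(\tau_A\cdot\tau)(B,C,F)$ is a $4$-form. Suppose that a tensor field $s$ satisfies $D_As=0$ for all $A$ in a parallel subbundle $\cS$. Since $[A,B]=D_AB-D_BA-2\tau_AB$, we get
\begin{equation}\label{ricci}
R^D_{AB}\cdot s=2D_{\tau_AB}s\qquad(A,B\in\cS).
\end{equation}

\begin{lema}\label{second}
Let $\psi$ be a parallel torsion and $\theta=\psi-\tau$. Then
\begin{gather}
D_A\psi=-\theta_A\cdot\psi,\label{nonlin}\\
(D_A\psi)_A=[\tau_A,\psi_A],\label{killing}\\
(R_{AB}\cdot\psi)(A,B,C)=0,\label{int1}\\
\cyc\big([\psi_A,R_{BC}]-2R_{\psi_AB,C}\big)=0.\label{int2}
\end{gather}
If $\theta$ vanishes at one point, then $\psi=\tau$.
\end{lema}

\begin{proof}
We have $\nabla_A\psi=-\psi_A\cdot\psi$, which is \eqref{nonlin}. Along curves this is an ordinary differential equation, whence the last claim. It also shows that $(\nabla_A\psi)_A=0$, that is, $\psi$ is a Killing form. This is \eqref{killing}. Moreover $\nabla^2\psi$ is skew in its last four arguments, which gives \eqref{int1}.

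It is enough to prove \eqref{int2} for $\psi=\tau$. By pair symmetry, $R^D_{AB}\cdot\tau=0$ means $\cyc R^D_{\tau_AB,C}=0$. So the second Bianchi identity of $D$ reads $\cyc(D_AR^D)_{BC}=0$. Now $D_AR^D=D_AR=\nabla_AR+\tau_A\cdot R$. Hence $\cyc(\tau_A\cdot R)_{BC}=0$, which is \eqref{int2}.
\end{proof}

A $3$-form $\sigma$ on a Euclidean space is \emph{indecomposable} if no proper non-zero subspace is invariant under all the $\sigma_A$. In particular, it has no kernel.

\begin{lema}\label{indec}
Every non-zero parallel torsion is indecomposable at every point.
\end{lema}

\begin{proof}
Write $T_pM=\ker\tau\oplus V_1\oplus\dots\oplus V_s$ orthogonally, where the $V_i$ are minimal invariant subspaces. Then $\tau\in\bigoplus\Lambda^3V_i$, so the $V_i$ are pairwise inequivalent modules and the decomposition is unique up to order. It is therefore preserved by the connected holonomy group of $D$. The resulting distributions are parallel and invariant under all $\tau_A$, hence $\nabla$-parallel. So $V_1=T_pM$.
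\end{proof}

The next lemma uses the sign argument of \cite[Lemma 2.2]{OR1}; see also \cite{AF}.

\begin{lema}\label{propagate}
Let $\psi$ be a parallel torsion. Suppose that, on some open set, $\psi_X=\tau_X$ for all $X$ in a non-zero parallel subbundle $\cS$. Then $\psi=\tau$.
\end{lema}

\begin{proof}
Put $\theta=\psi-\tau$ and let $X$ be a section of $\cS$. Since $\theta_AX=0$, the connections $D$ and $D'=D+\theta$ agree on $\cS$. Hence
\[
D_A(\tau_X)=\tau_{D_AX}=\psi_{D'_AX}=D'_A(\psi_X)=D'_A(\tau_X).
\]
So $P=\tau_X$ commutes with every $\theta_A$, which means $\theta(A,PB,C)=-\theta(A,B,PC)$. Moving $P$ once around the three arguments changes the sign three times. Thus $\theta_{PA}=0$ for all $A$.

It follows that $\theta$ vanishes on the parallel subbundle spanned by $\cS$ and all the vectors $\tau_AX$. Iterating, we reach a subbundle invariant under all $\tau_A$. By Lemma \ref{indec} it is $TM$, and Lemma \ref{second} applies.
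\end{proof}

We recall the relation of conical torsions with the cone $\hat M=(\R_+\times M,dt^2+t^2g)$; see \cite{Ba}. The structures (S), (3S), (NK), (G) correspond, respectively, to the following $\hat\nabla$-parallel objects on $\hat M$: a K\"ahler form, a hyperk\"ahler triple, a $G_2$ $3$-form and a $\Spin(7)$ $4$-form. In each case $\tau$ depends only on the linear span of these forms, and determines it. A conical torsion is never $\nabla$-parallel. Indeed, $\nabla\tau$ is a non-zero multiple of $\sum_a\tau_{E_a}\wedge\tau_{E_a}$ for an orthonormal basis $(E_a)$, and this $4$-form is non-zero in the four cases.

\begin{lema}\label{recognize}
\begin{enumerate}
\item Let $\tau=\xi\wedge J$, where $\xi$ is a parallel unit field and $J$ is a complex structure on $\xi^\perp$. Then $\tau$ is of type (S).
\item Let $TM=\cH\oplus\cE$ be a parallel orthogonal splitting with $\dim\cE=3$. Suppose that $\tau=\sum e_i\wedge I_i+3e_1\wedge e_2\wedge e_3$, where $(e_i)$ is an orthonormal basis of $\cE$ and $I_1,I_2,I_3=I_1I_2$ are complex structures on $\cH$. Then $\tau$ is of type (3S).
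\end{enumerate}
\end{lema}

\begin{proof}
Along $t=1$ we have $\hat\nabla_A=D_A+(\partial_t\wedge A-\tau_A)$, where $D\partial_t=0$. All tensors are extended by radial parallel transport.

(i) Put $\hat J=J+\partial_t\wedge\xi$. For $X\perp\xi$, the endomorphism $\partial_t\wedge X-\tau_X$ equals $\partial_t\wedge X+\hat J\partial_t\wedge\hat JX$. It commutes with $\hat J$, and so does $\partial_t\wedge\xi-J$. Hence $\hat\nabla\hat J=0$.

(ii) Put $\hat I_i=I_i+e_j\wedge e_k+\partial_t\wedge e_i$, with $(i,j,k)$ cyclic. These satisfy the quaternionic relations and span a $D$-parallel bundle $Q$. For $X\in\cH$ we have
\begin{align*}
\partial_t\wedge X-\tau_X&=\partial_t\wedge X+\textstyle\sum_i\hat I_i\partial_t\wedge\hat I_iX,\\
\partial_t\wedge e_i-\tau_{e_i}&=-\hat I_i+2(\partial_t\wedge e_i-e_j\wedge e_k).
\end{align*}
The first expression, and the last parenthesis, commute with $Q$. So $Q$ is $\hat\nabla$-parallel, and $\hat M$ is quaternionic K\"ahler of dimension at least $8$. It is therefore Einstein. Since its Ricci tensor kills $\partial_t$, it is Ricci flat, and $Q$ is flat \cite[Ch.~14]{Be}. Rotating $(e_i)$ and $(I_i)$ together, we may take the $\hat I_i$ to be $\hat\nabla$-parallel. Then the $e_i$ are the Reeb fields of a $3$-Sasakian structure, $\nabla e_i=I_i+e_j\wedge e_k$, and $\tau=\sum e_i\wedge\nabla e_i$.
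\end{proof}

\section{Torsions whose curvature is not parallel}

In Sections 3 to 5 we assume that $\tau$ is neither Ambrose--Singer nor conical. We use the following extension by Moroianu and Schwahn \cite[Theorem 4.4]{MS1} of a theorem of Cleyton and Swann \cite{CS}: \emph{if $\fg$ acts irreducibly and $n\ne3$, then $\tau$ is Ambrose--Singer or of type (NK) or (G)}. The next statement is a variant of the splittings of \cite{CMS,MS1}.

\begin{prop}\label{split}
There is a parallel, $\fg$-invariant, orthogonal splitting $TM=\cH\oplus\cV$, with $\cH\ne0$, such that:
\begin{enumerate}
\item $\tau\in(\cV\otimes\Lambda^2\cH)\oplus\Lambda^3\cV$;
\item the endomorphisms $\rho_V=\tau_V|_\cH$, $V\in\cV$, are imaginary elements of an algebra $\K\simeq\mathbb C$ or $\mathbb H$, which they generate;
\item the restriction $R^\cH$ of the $4$-tensor $R$ to $\cH$ is not parallel, and each $D_AR^\cH$ is an algebraic curvature tensor whose values commute with $\K$.
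\end{enumerate}
\end{prop}

\begin{proof}
Let $\fb$ be the ideal of $\fg$ spanned by the values of all algebraic curvature tensors with values in $\fg$. By the first Bianchi identity (see \cite{Si}), $T_pM=H_0\oplus\dots\oplus H_s$ and $\fb=\fb_1\oplus\dots\oplus\fb_s$. Here $\fb_i\neq0$ acts irreducibly on $H_i$ and trivially on $H_i^\perp$. Each such curvature tensor is the sum of its restrictions to $H_1,\dots,H_s$, and these have values in $\fb_1,\dots,\fb_s$. The $H_i$ are pairwise inequivalent, hence $\fg$-invariant, and they define parallel subbundles.

The tensors $D_AR=D_AR^D$ are algebraic curvature tensors with values in $\fg$, and they are not all zero. So we may assume that $DR^\cH\not\equiv0$ for $\cH=H_1$. By the theorem just quoted, $\cV=\cH^\perp\neq0$.

Since $\fb_1\cdot\tau=0$, the form $\tau$ has no component in $\cH\otimes\Lambda^2\cV$, and each $\rho_V$ commutes with $\fb_1$. By Schur's lemma, the $\rho_V$ are imaginary elements of a real division algebra. They are not all zero, by Lemma \ref{indec}. This gives (ii) and (iii).

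Finally, $R^D_{XV}=0$ for $X\in\cH$ and $V\in\cV$, by pair symmetry. So \eqref{bianchi} shows that $\rho_V$ annihilates the $\Lambda^3\cH$-component of $\tau$. A non-zero $\rho_V$ is a multiple of a complex structure, so this component is zero.
\end{proof}

Let $\cU=\ker\rho\subset\cV$, let $\cE$ be its orthogonal complement in $\cV$, and let $r=\dim\cE\in\{1,2,3\}$. These bundles are parallel. From now on
\[
X,Y,Z\in\cH,\qquad V,W\in\cV,\qquad \xi\in\cE,\qquad U,U'\in\cU.
\]
At each point choose an orthonormal basis $(e_i)$ of $\cE$ with $\rho_{e_i}=l_iI_i$, where $l_i>0$ and the $I_i$ are anticommuting complex structures. If $r\ge2$ we arrange that $I_3=I_1I_2$, and if $r=2$ we put $l_3=0$. The triple $(i,j,k)$ is always a cyclic permutation of $(1,2,3)$. Let $q$ be the symmetric endomorphism of $\cV$ with $qe_i=l_i^2e_i$ and $q\,\cU=0$, so that $\rho_V\rho_W+\rho_W\rho_V=-2\la qV,W\ra$. Define two $2$-forms on $\cV$ with values in $\operatorname{Im}\K$:
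\[
L(V,W)=\tfrac32[\rho_V,\rho_W]-\rho_{\tau_VW},\qquad
\Gamma(V,W)=\rho_{\tau_VW}-[\rho_V,\rho_W].
\]

\begin{lema}\label{mixed}
The endomorphism $R_{XV}$ interchanges $\cH$ and $\cV$, while $R_{XY}$ and $R_{VW}$ preserve them. Moreover,
\begin{gather*}
R_{XV}W=\la qV,W\ra X+L(V,W)X,\qquad R_{XV}X=-|X|^2qV,\\
R_{VW}X=-2L(V,W)X,\qquad R^D_{VW}X=4\Gamma(V,W)X.
\end{gather*}
\end{lema}

\begin{proof}
We have $R^D_{XV}=0$, $\tau_XV=-\rho_VX$ and $\tau_XY\in\cE$. So \eqref{curv} gives the first assertion, and also
\[
R_{XV}W=(-\rho_{\tau_VW}+\rho_V\rho_W-2\rho_W\rho_V)X.
\]
This is the first formula, and the second follows by skew-symmetry. The third is the Bianchi identity $R_{VW}X=R_{XW}V-R_{XV}W$. The fourth follows from the third and \eqref{curv}.
\end{proof}

Since $R^D_{XY}$ preserves $\cE$, pair symmetry gives $\Gamma(\cE,\cU)=0$. That is, $\tau(\cE,\cE,\cU)=0$. Hence
\begin{equation}\label{form}
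\tau=\sum_{i=1}^re_i\wedge(l_iI_i+S_i)+a\,e_1\wedge e_2\wedge e_3+\tau^\cU,
\end{equation}
with $S_i\in\so(\cU)$, $\tau^\cU\in\Lambda^3\cU$, and $a=0$ if $r<3$. Consequently
\begin{gather*}
L(\cE,\cU)=0,\qquad L(U,U')=-\textstyle\sum_i l_i\la S_iU,U'\ra I_i,\\
L(e_i,e_j)=(3l_il_j-al_k)I_k.
\end{gather*}
For a unit vector $X$, and whenever $e_i$ and $e_j$ are defined, Lemma \ref{mixed} gives
\begin{equation}\label{holE}
R^D_{X,I_kX}|_\cE=4\mu_k\,e_i\wedge e_j,\qquad \mu_k=al_k-2l_il_j.
\end{equation}
This endomorphism commutes with the parallel tensor $q$. So $\mu_k=0$ if $l_i\neq l_j$.

\begin{lema}\label{Lnonzero}
\begin{enumerate}
\item Suppose that $r\ge2$ and $L(\cE,\cE)=0$. Then $r=3$ and, after rescaling the metric, $l_1=l_2=l_3=1$, $a=3$ and $[S_i,S_j]=S_k$.
\item $L\neq0$.
\end{enumerate}
\end{lema}

\begin{proof}
(i) The equations $3l_il_j=al_k$ force $r=3$, $l_1=l_2=l_3$ and $a=3l_1$. Rescale so that $l_1=1$, and let $X$ be a unit vector. Then $P=\frac14R^D_{X,I_iX}\in\fg$ acts as $e_j\wedge e_k$ on $\cE$ and as $S_i$ on $\cU$. The restriction to $\cU$ of $[P,\tau_{e_j}]=\tau_{Pe_j}$ is $[S_i,S_j]=S_k$.

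(ii) If $L=0$, then all $S_i$ vanish, and $\cU=0$ by Lemma \ref{indec}. By (i) and Lemma \ref{recognize}, $\tau$ is of type (S) or (3S). This was excluded.
\end{proof}

\section{The linear equations for a second torsion}

Let $\psi$ be another parallel torsion. Its components are $\alpha\in\Lambda^3\cH$, $\delta\in\Lambda^3\cV$, and the tensors defined by
\[
\la\beta_VX,Y\ra=\psi(V,X,Y),\qquad
\la\gamma_XV,W\ra=\la\zeta(V,W),X\ra=\psi(X,V,W).
\]
Thus $\psi_XV=-\beta_VX+\gamma_XV$ and $\psi_VW=\zeta(V,W)+\delta_VW$, and $\gamma,\zeta$ are two ways of writing the same component. Write $L(V,W)=\sum_k\la L_kV,W\ra I_k$ with $L_k\in\so(\cV)$.

We first spell out some components of the identities of Lemma \ref{second}, using Lemma \ref{mixed}. Taking $(A,B,C)=(X,V,W)$ and $(X,V,Z)$ in \eqref{int1} gives
\begin{gather}
\la\beta_VX,L(V,W)X\ra=-|X|^2\delta(qV,V,W),\label{E1}\\
|X|^2z-\la z,X\ra X=L(V,\gamma_XV)X,\qquad\text{where } z=\zeta(V,qV).\label{E2}
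\end{gather}
We have $R_{YZ}|_\cV=-2\sum_k\la I_kY,Z\ra L_k$. So the $\so(\cV)$-block of \eqref{int2}, for the triple $(X,Y,Z)$, is
\begin{equation}\label{E3}
\sum_k\cyc_{XYZ}\la I_kY,Z\ra[\gamma_X,L_k]=2\sum_k(I_k\cdot\alpha)(X,Y,Z)\,L_k.
\end{equation}
Applying \eqref{int2} for $(X,Y,V)$ to $W$, and taking the $\cH$-component, we get
\begin{equation}\label{E4}
\begin{split}
R_{XY}\zeta(V,W)={}&\zeta(V,R_{XY}W)+\alpha_XR_{YV}W-\alpha_YR_{XV}W-2R_{\alpha_XY,V}W\\
&+R_{XV}\gamma_YW-R_{YV}\gamma_XW+2R_{X,\gamma_YV}W-2R_{Y,\gamma_XV}W.
\end{split}
\end{equation}
The right-hand side is linear in $(\alpha,\gamma)$, and its coefficients involve only the parallel tensors $q$ and $L$.

Next consider \eqref{killing} and its polarization
\[
(D_A\psi)_B+(D_B\psi)_A=[\tau_A,\psi_B]+[\tau_B,\psi_A].
\]
On an open set where $\alpha=0$, the $\so(\cH)$-blocks for $A=B=X$ and for $(A,B)=(X,V)$ are
\begin{gather}
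\textstyle\sum_i\rho_{e_i}X\wedge\beta_{e_i}X=0,\label{K1}\\
(D_X\beta)_V=\textstyle\sum_i\zeta(V,e_i)\wedge\rho_{e_i}X.\label{K2}
\end{gather}
The $\cH$-component of the equation for $(X,V)$, applied to $W$, is
\begin{equation}\label{K3}
(D_V\beta)_WX=(D_X\zeta)(V,W)+\big(\rho_V\beta_W-\beta_V\rho_W-\beta_{\tau_VW}+\rho_{\delta_VW}\big)X.
\end{equation}
In particular,
\begin{equation}\label{K4}
(D_V\beta)_W+(D_W\beta)_V=[\rho_V,\beta_W]+[\rho_W,\beta_V].
\end{equation}

\begin{lema}\label{odd}
On some connected open set $M_0\ne\emptyset$ we have $\alpha=0$, $\zeta(\cE,\cV)=0$, and $\beta_\xi=\rho_{m\xi}$ for a symmetric endomorphism $m$ of $\cE$. If $r=1$, then also $[\gamma_X,S_1]=0$.
\end{lema}

\begin{proof}
We first prove that $\alpha=0$, distinguishing three cases.

\smallbreak
\textbf{Case (a): $\K=\mathbb C$ and $\dim\cH=2$.} Here $\alpha=0$ trivially. Let $\kappa$ be the sectional curvature of the plane $\cH$. By Proposition \ref{split}(iii) we can choose $M_0$ on which $d\kappa$ has no zeros. Take $Y=I_1X$ in \eqref{E4} and skew-symmetrize in $V,W$. We see that, where $\zeta\neq0$, the function $\kappa$ is an eigenvalue of a parallel endomorphism of $\Hom(\Lambda^2\cV,\cH)$. So it is locally constant there. Hence $\zeta=0$ on $M_0$.

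\smallbreak
\textbf{Case (b): $\K=\mathbb H$ and $\dim\cH=4$.} Write $\Lambda^2\cH=\Lambda_+\oplus\Lambda_-$ with $\Lambda_+=\operatorname{Im}\K$. The group $G_-\simeq\SU(2)$ with Lie algebra $\Lambda_-$, acting trivially on $\cV$, preserves $\tau$.

Let $b\in\Lambda_-$. By Lemma \ref{mixed} and pair symmetry, $R^D_b$ vanishes on $\cV$. As it lies in $\fg$, it commutes with $\K$, so $R^D_b\in\Lambda_-$. Also $(R_b-R^D_b)|_\cH$ is $G_-$-equivariant in $b$, hence a multiple of $b$. So $\mathcal R(b)=R_b|_\cH$ is a symmetric endomorphism of $\Lambda_-$. An algebraic curvature tensor with values in $\Lambda_-$ is a trace-free symmetric endomorphism of $\Lambda_-$. By Proposition \ref{split}(iii), we can therefore choose $M_0$ on which $\mathcal R$ is nowhere scalar.

Fix $V,W$, and regard the right-hand side of \eqref{E4} as an element of $\Hom(\Lambda_-,\cH)$. It depends $G_-$-equivariantly on $(\alpha,\gamma)$, which lies in a sum of copies of the module $\cH$. The $\cH$-isotypic part of $\Hom(\Lambda_-,\cH)$ consists of the maps $b\mapsto by$ with $y\in\cH$. So there is $y$ such that $\mathcal R(b)\zeta(V,W)=by$ for all $b$. Non-zero elements of $\Lambda_-$ are invertible. Hence $\lambda\zeta(V,W)=y$ for every eigenvalue $\lambda$ of $\mathcal R$, and $\zeta=0$ on $M_0$.

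Now \eqref{E3} gives $L(V,W)\cdot\alpha=0$ for all $V,W$. Since $L\neq0$, we get $\alpha=0$.

\smallbreak
\textbf{Case (c): $\dim_\K\cH\ge2$.} Take $M_0=M$. By \eqref{E2}, $z\in\K X$ for every $X\ne0$. So $z=0$, and then $L(V,\gamma_XV)=0$. These two identities say that $\gamma_X$ commutes with $q$ and anticommutes with every $L_k$. In particular $\gamma_X$ preserves $\cE$ and $\cU$, that is, $\zeta(\cE,\cU)=0$.

Suppose that $r=1$. The inner product of \eqref{E3} with $L_1\neq0$ gives $I_1\cdot\alpha=0$, so $\alpha=0$. Wedging with $I_1$ is injective on $1$-forms, since $\dim\cH\ge4$. So \eqref{E3} then gives $[\gamma_X,L_1]=0$, which is $[\gamma_X,S_1]=0$.

Suppose that $r\ge2$ and $L(\cE,\cE)\neq0$. In dimension at most $3$, two skew endomorphisms anticommute only if one of them is zero. So $\gamma_X|_\cE=0$. The restriction of \eqref{E3} to $\cE$ gives $L(\cE,\cE)\cdot\alpha=0$, and $\alpha=0$.

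Suppose that $r\ge2$ and $L(\cE,\cE)=0$. Since $\gamma_X$ anticommutes with $S_i$ and $S_j$, it commutes with $S_k=[S_i,S_j]$. So the left-hand side of \eqref{E3} vanishes on $\cU$. As $L(\cU,\cU)\neq0$, again $\alpha=0$.

\smallbreak
We now construct $m$. By \eqref{K1} and Cartan's lemma, for $X\ne0$ we have
\[
\beta_{e_i}X=\textstyle\sum_jm_{ij}(X)\rho_{e_j}X,\qquad m_{ij}(X)=m_{ji}(X).
\]
It remains to see that $m(X)$ does not depend on $X$. This is clear in case (a). In case (c), linearity gives $m(X)=m(X+Y)=m(Y)$ for $\K$-independent $X,Y$, which suffices.

In case (b) it is enough to show that the $\Lambda_-$-parts $\beta^-_i$ of the $\beta_{e_i}$ vanish. The solutions of \eqref{K1} form a $G_-$-module. So $(\beta_i^-)$ is a solution, and so is $(F\beta_i^-)$ for every $F\in\SO(\Lambda_-)$. By linearity the same holds for every endomorphism $F$ of $\Lambda_-$. Taking $F$ of rank one, we get
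\[
\big(\textstyle\sum_i\la b,\beta_i^-\ra\rho_{e_i}X\big)\wedge b'X=0\qquad(b,b'\in\Lambda_-).
\]
The vectors $b'X$ fill $X^\perp$, so $\beta_i^-=0$.

Finally we show that $\zeta(\cE,\cE)=0$. Only case (c) with $r\ge2$ remains, and there $\dim\cH\ge8$. Take $V=e_j$ in \eqref{K2}. The left-hand side lies in $\operatorname{Im}\K$, so it is zero or invertible. The right-hand side has rank at most $4$. Hence both vanish. By Cartan's lemma, $\zeta(e_j,e_i)\in\K X$ for all $X\neq0$, so it is zero.
\end{proof}

From now on we work on $M_0$.

\begin{lema}\label{scalar}
We have $m=c\Id$ for a function $c$. If $r\ge2$, then $\beta_U=0$ for all $U\in\cU$.
\end{lema}

\begin{proof}
We may assume that $r\ge2$. By \eqref{K2}, $D_Xm=0$. For a unit vector $X$ we have $\tau_XI_kX=l_ke_k$. So \eqref{ricci} and \eqref{holE} give
\begin{equation}\label{Dm}
l_kD_{e_k}m=2\mu_k[e_i\wedge e_j,m],
\end{equation}
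where for $r=2$ we take $k=3$ and the left-hand side is zero. Now take $(V,W)=(U,\xi)$ in \eqref{K3}. The term with $\zeta$ vanishes, and all the other terms are skew, except possibly $\beta_U\rho_\xi$. So this one is skew too. That is, $\beta_U$ anticommutes with $\rho(\cE)$.

Let $r=2$. Since $\mu_3\neq0$, equation \eqref{Dm} shows that $m=c\Id$. By \eqref{K4},
\[
(D_{e_1}\beta)_U+dc(U)\rho_{e_1}=2\rho_{e_1}\beta_U.
\]
The left-hand side anticommutes with $I_2$, and the right-hand side commutes with it. So $\beta_U=0$.

Let $r=3$. Then $\beta_U$ anticommutes with $I_1$, $I_2$ and $I_1I_2$, so it is zero. Equation \eqref{K4} becomes
\begin{equation}\label{Km}
D_Um=0,\qquad \rho_{(D_\xi m)\xi}=[\rho_\xi,\rho_{m\xi}].
\end{equation}
In particular, $\xi\neq0$ is an eigenvector of $m$ whenever $D_\xi m=0$.

If the $l_i$ are not all equal, we may assume that $l_3\neq l_1,l_2$. Then $\mu_1=\mu_2=0$, so $D_{e_1}m=D_{e_2}m=0$. Hence $m$ is scalar on the plane spanned by $e_1,e_2$. Being symmetric, it commutes with $e_1\wedge e_2$. So $D_{e_3}m=0$ as well, and $m$ is scalar.

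If the $l_i$ are equal, rescale so that $l_i=1$. Let $\xi^\times$ denote the cross product with $\xi$ in $\cE$. Then \eqref{Dm} reads $D_\xi m=2(a-2)[\xi^\times,m]$, and \eqref{Km} gives $(a-3)\,\xi\times m\xi=0$. So $m$ is scalar if $a\neq3$.

It remains to consider $a=3$, where $L(\cE,\cE)=0$. By Lemma \ref{Lnonzero}, the $S_i$ define a non-zero representation of $\so(3)$, so they are linearly independent. Hence the $\cE$-components $\xi=\sum\la S_iU,U'\ra e_i$ of the vectors $\tau_UU'$ span $\cE$. By Lemma \ref{mixed}, $R^D_{UU'}$ acts on $\cH$ as $4\rho_\xi$. Since it annihilates $\rho$, it acts on $\cE$ as $8\xi^\times$. Now \eqref{ricci}, with $\cS=\cU$, gives
\[
8[\xi^\times,m]=2D_\xi m=4[\xi^\times,m].
\]
So $m$ commutes with $\so(\cE)$, and it is scalar.
\end{proof}

\begin{prop}\label{linear}
The function $c$ is constant. For all $\xi\in\cE$, the $3$-form $\phi=\psi-c\tau$ satisfies
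\begin{equation}\label{pure}
\phi_\xi=0,\qquad \phi(\tau_\xi A,B,C)=\phi(A,\tau_\xi B,C).
\end{equation}
\end{prop}

\begin{proof}
By Lemmas \ref{odd} and \ref{scalar}, $\phi(\xi,X,\cdot)=0$. Equation \eqref{E1} is linear and holds for both $\psi$ and $\tau$, so it holds for $\phi$. Put $V=\xi+U$ in it, and take the part of degree one in each of $\xi$ and $U$:
\[
\la\beta_UX,L(\xi,W)X\ra=-|X|^2\phi(q\xi,U,W).
\]
The left-hand side is zero, because $L(\xi,\cdot)=0$ if $r=1$, and $\beta_U=0$ if $r\ge2$. So $\phi(\xi,U,\cdot)=0$.

The only remaining component of $\phi_\xi$ is $\phi(e_1,e_2,e_3)$, when $r=3$. For $(V,W)=(e_1,e_2)$, equation \eqref{K3} reads
\[
dc(e_1)\,l_2I_2=\phi(e_1,e_2,e_3)\,l_3I_3.
\]
So this component vanishes too, and $\psi_\xi=c\tau_\xi$.

Since $\cE$ is parallel, it follows that $(D_A\psi)_\xi=dc(A)\tau_\xi$. Put $T=\tau_\xi$ and apply \eqref{killing} to $\xi$:
\[
-dc(A)\,TA=\tau_A\psi_A\xi-\psi_A\tau_A\xi=\phi_ATA.
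\]
The right-hand side is orthogonal to $TA$. For $\xi\ne0$ the vectors $A$ with $TA\neq0$ are dense, so $dc=0$. Hence $\phi_ATA=0$, and polarization gives \eqref{pure}.
\end{proof}

\section{The proof of Theorem \ref{rigid}}

We keep the notation of Section 4 and assume that $\psi\neq0$. We must show that $\psi=\tau$.

\begin{lema}\label{horizontal}
$\phi_X=0$ for all $X\in\cH$.
\end{lema}

\begin{proof}
Let $r\ge2$ and put $T_i=\tau_{e_i}$. By \eqref{pure}, each $T_i$ can be moved freely between the three arguments of $\phi$. Hence
\[
\phi(T_1T_2A,B,C)=\phi(A,T_1B,T_2C)=\phi(T_2T_1A,B,C).
\]
Since $[T_1,T_2]$ is invertible on $\cH$, the claim follows.

Let $r=1$, and rescale so that $l_1=1$. Then $\xi=e_1$ is a parallel unit field, and $T=\tau_\xi$ is parallel. It acts on $\cH$ as $J=I_1$ and on $\cU$ as $S_1$. Since $R^D_{AB}\xi=0$, pair symmetry and \eqref{bianchi} give $T\cdot\tau=0$. Together with \eqref{pure}, this yields
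\[
[T,\tau_A]=\tau_{TA},\qquad \phi_{TA}=\phi_AT=-T\phi_A.
\]
We have $D\psi=D\phi$, and each $D_A\phi$ again satisfies \eqref{pure}. In particular, contracting \eqref{nonlin} with $\xi$ gives $[\theta_A,\psi_\xi]=\psi_{\theta_A\xi}$. Here $\theta=\phi+(c-1)\tau$, $\psi_\xi=cT$ and $\theta_A\xi=-(c-1)TA$. Therefore
\[
2c\,\phi_{TA}-c(c-1)\tau_{TA}=-(c-1)(\phi_{TA}+c\,\tau_{TA}),
\]
that is, $(3c-1)\phi_{TA}=0$. Since $T\cH=\cH$, we are done unless $c=\frac13$.

Assume that $c=\frac13$, and let $X\in\cH$ be a unit vector. Then \eqref{nonlin} reads
\begin{equation}\label{third}
D_X\phi=-\phi_X\cdot\phi+\tfrac23\tau_X\cdot\phi-\tfrac13\phi_X\cdot\tau+\tfrac29\tau_X\cdot\tau.
\end{equation}
We evaluate this on $(JX,U,TU)$, using $\tau_XJX=\xi$, $\tau_X\cU=0$ and $\phi_XJX=0$. The left-hand side vanishes by \eqref{pure}, and the two middle terms on the right vanish too. Also $(\phi_X\cdot\phi)_{JX}=[\phi_X,\phi_XT]=2\phi_X^2T$. We obtain
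\[
0=2|\phi_XTU|^2-\tfrac29|TU|^2.
\]
So $\phi_X$ is injective on $\cU_1=T\cU$. From $\phi_XT^2=\phi_{T^2X}=-\phi_X$ we get $T^2=-\Id$ on $\cU_1$. The $\so(\cV)$-block of $\phi_X$ is $\gamma_X$. It anticommutes with $S_1$, and it also commutes with $S_1$ by Lemma \ref{odd}. Thus $\gamma_X\cU_1=0$, that is, $\phi_X\cU_1\subset\cH$.

Let $\cU_0=\cU\cap\ker T$, and take $N\in\cU_0$ and $U\in\cU_1$. By \eqref{pure}, both $\phi_N$ and $(D_X\phi)_N$ vanish on the image $\cH\oplus\cU_1$ of $T$. The endomorphism $\tau_N$ kills $\cH\oplus\R\xi$ and commutes with $T$, so it preserves $\cU_1$. Contract \eqref{third} with $N$ and apply it to $U$. Only the term $\phi_X\cdot\tau$ contributes, and it gives $\phi_X\tau_NU=0$. Hence $\tau_NU=0$.

So $\tau_N$ vanishes on $\cU_0^\perp$ for every $N\in\cU_0$, and $\cU_0=0$ by Lemma \ref{indec}. Thus $T$ is a complex structure on $\xi^\perp$. From $T\cdot\tau=0$ we get $\tau^\cU=0$ in \eqref{form}, so $\tau=\xi\wedge T$. These relations between parallel tensors hold on all of $M$. By Lemma \ref{recognize}, $\tau$ is conical, a contradiction.
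\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
By Proposition \ref{linear} and Lemma \ref{horizontal}, $\phi\in\Lambda^3\cU$ on $M_0$. So $\theta_X=(c-1)\tau_X$ and $\tau_X\cdot\phi=0$. Equation \eqref{nonlin} becomes
\[
D_X\phi=-c(c-1)\,\tau_X\cdot\tau.
\]
The left-hand side lies in $\Lambda^3\cU$, while the right-hand side has odd degree in $\cH$. So both vanish. For $X\neq0$ the endomorphism $\tau_X$ does not preserve $\cH$. Hence it does not belong to $\fg$, and $\tau_X\cdot\tau\neq0$. Therefore $c=0$ or $c=1$.

If $c=0$, then $\cH\subset\ker\psi$, contrary to Lemma \ref{indec}. So $c=1$, and $\psi_X=\tau_X$ for all $X\in\cH$. By Lemma \ref{propagate}, $\psi=\tau$.
\end{proof}

\section{Ambrose--Singer torsions and the proof of the main theorem}

We now drop the assumptions made in Section 3. For a subalgebra $\fk\subset\so(\mathbb V)$, let $\fk^{[1]}$ be the space of $3$-forms $\sigma$ such that $\sigma_A\in\fk$ for all $A$. The skew-torsion holonomy theorem \cite{OR1,N} says the following. \emph{If $\fk\neq\so(\mathbb V)$ is irreducible and $\fk^{[1]}\neq0$, then $\fk^{[1]}$ is spanned by the bracket of a compact simple Lie algebra structure on $\mathbb V$, and $\fk$ is its adjoint algebra.}

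\begin{lema}\label{stht}
Let $\sigma$ be an indecomposable $3$-form on $\mathbb V$. Let $\fk\subset\so(\mathbb V)$ be a subalgebra with $\fk^{[1]}\neq0$ and $\fk\cdot\sigma\subset\fk^{[1]}$. Then either $\fk=\so(\mathbb V)$, or $\sigma$ is the bracket of a compact simple Lie algebra, $\fk=\{\sigma_A:A\in\mathbb V\}$ and $\fk^{[1]}=\R\sigma$.
\end{lema}

\begin{proof}
By \cite[Lemmas 2.1 and 2.2]{OR1}, there are a subspace $\mathbb V_1\neq0$ and a subalgebra $\fk_1\subset\fk$ with the following properties. The algebra $\fk_1$ acts trivially on $\mathbb V_1^\perp$ and irreducibly on $\mathbb V_1$, its centralizer in $\so(\mathbb V_1)$ is zero, and $\fk^{[1]}\subset\Lambda^3\mathbb V_1\oplus\Lambda^3\mathbb V_1^\perp$.

The hypothesis then shows that the components of $\sigma$ in $\mathbb V_1\otimes\Lambda^2\mathbb V_1^\perp$ and $\Lambda^2\mathbb V_1\otimes\mathbb V_1^\perp$ are $\fk_1$-invariant. So they vanish, and $\mathbb V_1=\mathbb V$.

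If $\fk\ne\so(\mathbb V)$, then $\fk^{[1]}$ is spanned by a $\fk$-invariant bracket $\theta$. For $P\in\fk$, the form $P\cdot\sigma$ is both proportional and orthogonal to $\theta$. So $\sigma$ is $\fk$-invariant. The invariant $3$-forms of a compact simple Lie algebra are the multiples of its bracket.
\end{proof}

The next proposition is the local version of the theorem of \cite{OR1,OR2}, and its proof follows their idea.

\begin{prop}\label{twoAS}
Let $\tau\neq\tau'$ be non-zero Ambrose--Singer torsions. Then either Theorem \ref{main}(i) holds, or $M$ has constant positive curvature.
\end{prop}

\begin{proof}
Fix $p\in M$, and let $\fk$ be the annihilator of all the tensors $(\nabla^sR)_p$, $s\ge0$. These tensors are parallel for both connections, so
\[
\nabla_A\nabla^sR=-\tau_A\cdot\nabla^sR=-\tau'_A\cdot\nabla^sR.
\]
Hence $0\neq(\tau'-\tau)_p\in\fk^{[1]}$. Letting $P\in\fk$ act on the first equality, we get $(P\cdot\tau)_A\cdot\nabla^sR=0$. So $\fk\cdot\tau_p\subset\fk^{[1]}$, and Lemma \ref{stht} applies.

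If $\fk=\so(T_pM)$, then $M$ has constant curvature $\kappa$, and $\kappa\neq0$ by irreducibility. The Weitzenb\"ock formula for Killing $3$-forms \cite{Se} reads $\nabla^*\nabla\tau=(n-3)\kappa\tau$. Since $|\tau|$ is constant, $|\nabla\tau|^2=(n-3)\kappa|\tau|^2$. So $\kappa>0$.

Otherwise $\tau_p$ is a simple Lie bracket, $\fk=\fg=\{\tau_A\}$, and $\tau'_p$ is a multiple of $\tau_p$. It follows that $\nabla\tau=0$ and $\nabla R=0$. All constant multiples of $\tau$ are then parallel torsions, and $\tau'$ is one of them by Lemma \ref{second}. The curvature operator has image in $\fk$ and commutes with $\fk$. So $R_{AB}$ is a fixed non-zero multiple of $\tau_{\tau_AB}$, and $M$ is locally of group type.
\end{proof}

\begin{prop}\label{ASconical}
Let $\tau\ne0$ be Ambrose--Singer. If $M$ has constant positive curvature, or carries some conical torsion, then $\tau$ is conical.
\end{prop}

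\begin{proof}
Let $\ft$ be the Lie algebra of Killing fields preserving $\tau$. Since $D$ has parallel torsion and curvature, $M$ is analytic. Moreover, for each $A\in T_pM$ there is $K\in\ft$ with $K_p=A$ and $(\nabla K)_p=-\tau_A$; see \cite[Ch.~VI]{KN}. The Lie derivative along $K$ coincides at $p$ with $D_A$. So every $\ft$-invariant tensor is parallel.

It suffices to find a $\ft$-invariant conical torsion $\sigma$. Indeed, $\sigma$ is then parallel for both $\nabla+\tau$ and $\nabla+\sigma$. So $\tau-\sigma\in\fk^{[1]}$, where $\fk$ is the annihilator of $\sigma$. We have $\fk\neq\so(n)$, because $n\ge4$. Also $\sigma$ is not a Lie bracket, because $\nabla\sigma\neq0$. By Lemma \ref{stht}, $\fk^{[1]}=0$ and $\tau=\sigma$.

\smallbreak
Suppose first that $M$ has constant curvature $1$, and develop it into $S^n$. Then $\ft\subset\so(n+1)$ generates a connected group $G$ with an open orbit, so $G$ is transitive on $S^n$. The Killing form $\tau$ is induced by a constant $4$-form on $\R^{n+1}$ \cite{Se}, which is non-zero and $G$-invariant.

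By the classification of transitive groups on spheres \cite[7.13]{Be}, $G$ is one of $\SO(n+1)$, $\Spin(9)$, $\Spin(7)$, $G_2$, or it is contained in $\Un(s)$ or in $\Sp(s)\Sp(1)$. The first two have no invariant $4$-form; for $\Spin(9)$ this is the vanishing of the fourth Betti number of the Cayley plane. The other four preserve a torsion of type (G), (NK), (S) and (3S), respectively.

\smallbreak
Suppose now that $M$ carries a conical torsion, with the metric normalized accordingly, and that the cone $\hat M$ is not flat. We claim that $\hat M$ is irreducible. Let $\Pi$ be the $\hat\nabla$-parallel orthogonal projection onto a non-trivial irreducible summand of its holonomy representation. There are finitely many such summands, so $\Pi$ is preserved by the lift of $\ft$. Hence the function $f=|\Pi\partial_t|^2$ on $M$ is $\ft$-invariant, and therefore constant. Since $\hat\nabla(t\partial_t)=\Id$, the Hessian of $\frac12t^2f=\frac12|\Pi(t\partial_t)|^2$ equals both $\Pi$ and $f\Id$. So $\Pi=\Id$, as claimed.

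A non-flat cone is not locally symmetric. By Berger's theorem \cite[Ch.~10]{Be}, and because there is a conical torsion, the holonomy group of $\hat M$ is
\begin{equation}\label{list}
\Un(s),\ \SU(s)\ (s\ge3),\qquad \Sp(s)\ (s\ge2),\qquad G_2\qquad\text{or}\qquad\Spin(7).
\end{equation}
In the cases $\Un(s)$, $\SU(s)$ and $\Sp(s)$, take the space of all $\hat\nabla$-parallel $2$-forms. For $G_2$ and $\Spin(7)$, take the space of all $\hat\nabla$-parallel $3$-forms and $4$-forms, respectively. This space is $\ft$-invariant. It defines a conical torsion, which is thus $\ft$-invariant too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{rigid}, each of $\tau,\tau'$ is Ambrose--Singer or conical. If both are Ambrose--Singer, then Propositions \ref{twoAS} and \ref{ASconical} show that either (i) holds, or $M$ has constant positive curvature and both are conical. If only one is Ambrose--Singer, then the other is conical, and so both are conical by Proposition \ref{ASconical}.

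It remains to compare the scales. Let $\kappa g$ be the normalized metric for a conical torsion. For the types (NK) and (G), $\Ric=(n-1)\kappa g$. For the types (S) and (3S), every plane containing a Reeb vector has $g$-curvature $\kappa$. Any two vectors lie in a common plane, so in all cases the two values of $\kappa$ agree.
\end{proof}

\section{Complete manifolds and the isometry group}

\begin{proof}[Proof of Theorem \ref{complete}]
Suppose that $M$ has two non-zero parallel torsions and is not of group type. By Theorem \ref{main}, after rescaling, all its non-zero parallel torsions are conical. Since $M$ is simply connected, they correspond to globally defined parallel structures on $\hat M$. By a theorem of Gallot \cite{Ga}, the cone over a complete manifold is flat or irreducible.

If $\hat M$ is flat, then $M=S^n$. A conical torsion exists exactly when $n$ is odd or $n=6$, and then there are infinitely many. This is case (ii).

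If $\hat M$ is irreducible, its holonomy group appears in \eqref{list}, and we count the conical torsions.
\begin{itemize}
\item For $\Un(s)$ and $\SU(s)$ the parallel complex structure is unique up to sign. This gives one torsion of type (S).
\item For $\Sp(s)$ there is a $2$-sphere of parallel complex structures. This gives an $\R P^2$ of torsions of type (S) and one of type (3S).
\item For $G_2$ there is one torsion, of type (NK).
\item For $n=7$, the torsions of type (G) correspond to the lines of parallel half-spinors on $\hat M$. For the groups $\Un(4)$, $\Spin(7)$, $\SU(4)$ and $\Sp(2)$, the parallel spinors form a space of real dimension $0$, $1$, $2$ and $3$, all of the same chirality \cite{W,Ba}.
\end{itemize}
So there is more than one conical torsion exactly for $\Sp(s)$ and $\SU(4)$. These are the cases (iii) and (iv).

Conversely, every space in the list carries the torsions indicated. Comparing an arbitrary non-zero parallel torsion with these by Theorem \ref{main}, and recalling that the Cartan form is $\nabla$-parallel while conical torsions are not, we see that there are no others.
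\end{proof}

\begin{proof}[Proof of Corollary \ref{iso}]
By Theorems \ref{main} and \ref{complete}, $\tau$ is the only non-zero parallel torsion of $M$. So every isometry preserves it.

Conversely, an affine map $f$ of $\nabla+\tau$ preserves the $(1,2)$-tensor $\tau$, and hence $\nabla$. By irreducibility, $f^*g=\lambda g$ for a constant $\lambda$. The norm of $\tau$ is a non-zero constant, so $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{natred}]
If the canonical connection has non-zero torsion, this is Theorem \ref{complete}. Otherwise $M$ is symmetric. A non-zero parallel torsion would then be mapped to a different one by a geodesic symmetry, contrary to the same theorem.
\end{proof}

\end{document}
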